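\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bs}{\mathbf s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
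\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\allowdisplaybreaks

\title{Quaternion-K\"ahler geometry of heterotic moduli on K3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the metric on the moduli space of solutions of the Hull--Strominger system on a K3 surface, with the metric, the irreducible gauge field and the $B$-field all varying. Starting from the Liouville form of the Courant contact model in complex dimension two, we construct three one-forms whose differentials define a hyperk\"ahler cone over a dense open subset of this space. The resulting quaternion-K\"ahler metric is given by a closed formula, for any compact semisimple structure group and at finite $\alpha'$. It is positive definite wherever the curvature of the background is below the string scale. We then prove that it equals the Kaluza--Klein metric of heterotic supergravity with its curvature-squared term. This solves a problem posed by Alexandrov, Louis, Pioline and Valandro.
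\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two lines of thought meet in this paper. One comes from the deformation theory of Courant algebroids and supplies the method. The other comes from string compactification and supplies the problem.

\subsection{First motivation: contact structures in complex dimension two}
Kupka, Saberi, Strickland-Constable and Valach \cite{KSSV} observed that the formal moduli problem of a Courant algebroid becomes shifted symplectic once a volume form $\lambda$ is counted among the moduli. The symplectic form of their \emph{Courant contact model} is the differential of
\begin{equation}\label{eq:KSSV}
\vartheta=\int\lambda\left(\delta f+\tfrac12\la\xi,\delta\xi\ra\right),
\end{equation}
where $\xi$ takes values in the algebroid and $f$ in the structure sheaf. Since $\vartheta$ is linear in $\lambda$, the original moduli problem should be regarded as contact. On a Calabi--Yau $n$-fold the shift is $2-n$, and the application in \cite{KSSV} is to twisted supergravity, with $n=5$.

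For $n=2$ there is no shift, and one expects an ordinary complex contact manifold. Such manifolds arise as twistor spaces of quaternion-K\"ahler manifolds, and their symplectifications are then hyperk\"ahler cones \cite{Swann}. A hyperk\"ahler K3 surface has a sphere of complex structures, each with its own form~\eqref{eq:KSSV}. Our starting point is to write all of these in terms of three real one-forms, in which the role of $\lambda$ passes to the hyperk\"ahler triple. The outcome can be put in one line:
\[
\text{\emph{Heterotic backgrounds on K3, together with a choice of triple, form a hyperk\"ahler cone.}}
\]

\subsection{Second motivation: hypermultiplets}
A heterotic background on K3 consists of a hyperk\"ahler metric, an anti-self-dual connection, a dilaton and a $B$-field, coupled through the Bianchi identity \cite{Hull,Strominger}. Supersymmetry predicts that the moduli space is quaternion-K\"ahler with negative scalar curvature \cite{BW}. Finding the metric is a long-standing problem, and it is one of the obstacles to testing heterotic/type II duality in the hypermultiplet sector \cite{Aspinwall,LV,ALPV}. The closest earlier results that we know are the following.
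\begin{itemize}
\item Along the standard embedding, where the gauge field is the Levi-Civita connection, the metric is locally that of $SO(4,20)/SO(4)\times SO(20)$ \cite{Seiberg}. This locus has no bundle moduli.
\item Witten \cite{Witten} showed that the $B$-field periods form a nontrivial torus bundle. For the Eguchi--Hanson space without gauge field he inferred the metric from its topology and symmetries. General ALE spaces have been treated by string duality \cite{DFG}. In these local problems gravity decouples, and the moduli space is hyperk\"ahler.
\item The Kaluza--Klein reduction on K3 with bundle moduli was carried out in \cite{LSV} without the Lorentz Chern--Simons and curvature-squared terms. As noted in \cite{ALPV}, the result is not quaternion-K\"ahler. Assuming duality with type II strings, Alexandrov, Louis, Pioline and Valandro \cite{ALPV} predicted corrections for elliptic K3 surfaces with large fibre and much larger base. They posed the derivation of the corrections from ten-dimensional supergravity as an open problem \cite[\S1]{ALPV}.
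\item On threefolds, the K\"ahler metric on heterotic moduli has been computed to order $\alpha'$ \cite{CdM} and recently to order $\alpha'^2$ \cite{MY}. For fixed complex structure, and under a technical hypothesis, Garcia-Fernandez, Rubio and Tipler \cite{GRT} constructed a possibly degenerate pseudo-K\"ahler metric on the moduli space. For type II and eleven-dimensional backgrounds, Ashmore and Waldram \cite{AW} described hypermultiplet moduli formally by an infinite-dimensional hyperk\"ahler quotient.
\end{itemize}

We solve the supergravity problem, with no elliptic fibration, no limit and no appeal to duality. The answer (Theorem~\ref{thm:main}) is
\begin{equation}\label{eq:metric}
g_\cQ=\frac{dt^2+\|b^+\|^2}{t^2}
+\frac1t\left(\sum_{i=1}^3U(\gamma_i,\gamma_i)+U^{-1}(b^-,b^-)+2\|h\|^2\right).
\end{equation}
Here $t$ is the size modulus, and the anti-self-dual harmonic forms $\gamma_i$ describe the variation of the hyperk\"ahler metric. The harmonic parts of the variations of the gauge field and the $B$-field are $h$ and $b=b^++b^-$. Finally, $U$ is the following quadratic form on the 19-dimensional space of anti-self-dual harmonic forms:
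\begin{equation}\label{eq:Uexplicit}
U(\gamma,\gamma)=\int_X\left(u|\gamma|^2-\frac{\alpha'}2(W\gamma,\gamma)
+\frac{\alpha'}2\,\kappa\bigl((\gamma,F_A),\Delta_A^{-1}(\gamma,F_A)\bigr)\right)\mu .
\end{equation}
In this formula $u$ is the warp factor, $W$ the Weyl curvature, and $\kappa$ the inner product on the gauge algebra. We prove that $g_\cQ$ is quaternion-K\"ahler on the dense open set where $U$ is nondegenerate, and that it is the Kaluza--Klein metric there (Theorem~\ref{thm:KK}). It is positive definite whenever the eigenvalues of the Weyl curvature of the physical metric are less than $2/\alpha'$.

These are exact statements about the Hull--Strominger system and the corresponding action, with the usual instanton connection on the tangent bundle (see Remark~\ref{rmk:HS}). That connection is determined by the metric and adds no moduli. We do not treat worldsheet instantons, further $\alpha'$-corrections to the ten-dimensional action, or the comparison with the type II side.

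\subsection{Outline}
After the preliminaries of \S\ref{sec:background}, we construct the moduli space and describe its tangent vectors in \S\ref{sec:moduli}. The three Liouville forms are introduced and differentiated in \S\ref{sec:forms}. The main theorem is proved in \S\ref{sec:metric}, where we also compare it with known special cases. The Kaluza--Klein reduction occupies \S\ref{sec:KK}. The construction is modelled on \cite{KSSV}, but the proofs are independent of that paper.

\subsection{Notation and conventions}
Throughout, $X$ is the oriented smooth manifold underlying a K3 surface. The indices $i,j$ run from $1$ to $3$, and $m$ runs from $0$ to $3$. A formula with explicit indices $1,2,3$ stands for its cyclic permutations as well. Unless stated otherwise, the Hodge star, the inner product $(\,,)$ and the identification of vectors with one-forms refer to the hyperk\"ahler metric. On forms $|e^0\wedge e^1|=1$ for orthonormal $e^0,e^1$, and on symmetric tensors $|\sigma|^2=\sigma_{ab}\sigma^{ab}$. Laplacians are nonnegative. Superscripts $\pm$ denote self-dual and anti-self-dual (ASD) parts, and $\cH^-$ is the space of ASD harmonic two-forms. On quadruples, left multiplication by the unit quaternions is written
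\[
\mathsf j_1(x_0,x_1,x_2,x_3)=(-x_1,x_0,-x_3,x_2).
\]

\section{Background}\label{sec:background}

\subsection{Hyperk\"ahler triples}
A \emph{triple} $\omega=(\omega_1,\omega_2,\omega_3)$ consists of the K\"ahler forms $\omega_i=g(I_i\cdot,\cdot)$ of a hyperk\"ahler metric $g$, with $I_1I_2=I_3$. In a suitable orthonormal coframe $\omega_1=e^{01}+e^{23}$, so that $\omega_i\wedge\omega_j=2\delta_{ij}\mu$, where $\mu$ is the volume form.

We let a two-form $\gamma$ act on one-forms by $\gamma\cdot\xi=*(\xi\wedge\gamma)$, and put $J_i\xi=\omega_i\cdot\xi$ and $J_0=1$. Then
\begin{equation}\label{eq:alg}
J_1J_2=J_3,\qquad J_i^2=-1,\qquad \iota_\xi\omega_i=J_i\xi,\qquad
\xi\wedge\xi'\wedge\omega_i=(J_i\xi,\xi')\mu .
\end{equation}
If $\gamma$ is ASD, then $\gamma\cdot\xi=-\iota_\xi\gamma$, and this operator commutes with the $J_i$. Since $\omega_i$ is closed, a one-form $a$ with values in a bundle with connection $D$ satisfies
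\begin{equation}\label{eq:kahler}
Da\wedge\omega_i=(D^*J_ia)\,\mu .
\end{equation}

\begin{lem}\label{lem:hodge}
Let $D$ be an ASD metric connection on a Euclidean bundle $V$. There is an $L^2$-orthogonal decomposition
\[
\Omega^1(V)=\cH_D\oplus\bigoplus_{m}J_mD\,\Omega^0(V),\qquad
\cH_D=\{a\mid D^*J_ma=0\text{ for all }m\},
\]
and the $J_i$ preserve $\cH_D$. The image of $a\mapsto(D^*J_ma)_m$ consists of all quadruples of sections orthogonal to the parallel ones. For the trivial line bundle, $\cH_D=0$.
\end{lem}
\begin{proof}
By \eqref{eq:kahler}, the operator in question is the elliptic operator $D^*\oplus D^+$. Its adjoint sends $(s_m)$ to $Ds_0-\sum J_iDs_i$. Again by \eqref{eq:kahler}, $(D^*J_iDs)\mu=F_Ds\wedge\omega_i=0$, so the four terms are mutually orthogonal. The claims follow from elliptic theory and $b_1(X)=0$.
\end{proof}

Linearizing $\omega_i\wedge\omega_j=2\delta_{ij}\mu$ shows that any variation of a triple has the form
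\begin{equation}\label{eq:omegadot}
\dot\omega_1=x_0\omega_1+x_2\omega_3-x_3\omega_2+\gamma_1,
\end{equation}
with functions $x_m$ and ASD forms $\gamma_i$; compare \cite{Donaldson}. The volume form and the metric then vary by
\begin{equation}\label{eq:gdot}
\dot\mu=2x_0\mu,\qquad \dot g=x_0g+\sigma,\qquad \sigma(Y,Z)=\sum_i\gamma_i(Y,I_iZ).
\end{equation}
The tensor $\sigma$ is traceless, acts on one-forms by $\xi\mapsto\sum J_i(\gamma_i\cdot\xi)$, and has $|\sigma|^2=2\sum|\gamma_i|^2$. By $SO(4)$-equivariance, it is enough to check these facts for $\sigma=\operatorname{diag}(1,1,-1,-1)$, where $\gamma_1=e^{01}-e^{23}$ and $\gamma_2=\gamma_3=0$.

We identify a skew endomorphism $S$ with the two-form $g(S\cdot,\cdot)$. This makes $\Lambda^-$ a bundle of Lie algebras, in which the curvature $R$ of the Levi-Civita connection $\nabla$ takes its values.

\begin{lem}\label{lem:LC}
Suppose that the $x_m$ are constant and the $\gamma_i$ are closed. Up to an element of $\nabla\Omega^0(\Lambda^-)$, the Levi-Civita connection on $\Lambda^-$ varies by $\frac12\sum J_i\nabla\gamma_i\in\Omega^1(\Lambda^-)$.
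\end{lem}
\begin{proof}
Identify the Euclidean bundles $(TX,g+\epsilon\dot g)$ by symmetric square roots; other identifications differ by gauge transformations. The variation of $\nabla_Z$ is then the two-form
\[
(Y,Y')\mapsto\tfrac12\bigl((\nabla_Y\dot g)(Y',Z)-(\nabla_{Y'}\dot g)(Y,Z)\bigr).
\]
By \eqref{eq:gdot} and $d\gamma_i=0$, this is $-\frac12\sum\nabla_{I_iZ}\gamma_i$. Now use $(J_i\xi)(Z)=-\xi(I_iZ)$.
\end{proof}

\subsection{Heterotic backgrounds}
Let $P\to X$ be a principal bundle for a compact connected semisimple group $G$. Since $X$ is simply connected, passing to the adjoint group does not change gauge equivalence classes of connections, so we assume that $G$ has trivial centre. A connection $A$ is \emph{irreducible} if its stabilizer in the gauge group is trivial. Fix $\alpha'>0$ and a positive definite invariant inner product $\kappa$ on the Lie algebra, which is a rational multiple of the Killing form on each simple factor.

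We treat the gauge and tangent bundles together, by setting
\[
V=\ad P\oplus\Lambda^-,\qquad D=d_A\oplus\nabla,\qquad F=(F_A,R),\qquad
\la\,,\ra=\tfrac{\alpha'}4\,(\kappa\oplus\tr).
\]
The trace is taken on $TX$. Thus $\la\,,\ra$ is positive on $\ad P$ and equals $-\frac{\alpha'}2(\,,)$ on $\Lambda^-$. We assume the topological anomaly condition $\int_X\la F\wedge F\ra=0$.

\begin{dfn}
A \emph{background} $(g,u,A)$ consists of a hyperk\"ahler metric $g$, a function $u>0$ and an irreducible ASD connection $A$, such that
\begin{equation}\label{eq:bianchi}
dH=\la F\wedge F\ra,\qquad\text{where } H=*du .
\end{equation}
We identify $(g,u,A)$ with $(cg,u/c,A)$ for constants $c>0$. The \emph{physical metric} is $\hat g=ug$. A \emph{frame} for the background is a triple for one of the metrics $cg$. Once a frame is chosen, $g$ and $u$ refer to it.
\end{dfn}

\begin{rmk}\label{rmk:HS}
Framed backgrounds are the solutions of the Hull--Strominger system on K3 \cite{Strominger}. Indeed, let $\Omega=\omega_2+i\omega_3$ be a holomorphic volume form and $\hat\omega$ a Hermitian form. The equation $d(\|\Omega\|_{\hat\omega}\hat\omega)=0$ says that $\hat\omega=u\omega_1$ for a triple $\omega$. The Hermitian Yang--Mills equations say that $A$ is ASD, and $d^c\hat\omega=J_1du\wedge\omega_1=*du$. The dilaton is given by $e^{2\varphi}=u$.

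Our connection $\nabla$ is the Hermite--Einstein connection of the holomorphic tangent bundle. The Hull connection, used in \cite{BdR}, agrees with it on $\Lambda^-$. On $\Lambda^+$ it differs from the flat connection $\nabla$ by a term linear in $d\varphi$. In an expansion with $d\varphi=O(\alpha')$, the two choices therefore give the same Bianchi identity through order $\alpha'^2$.
\end{rmk}

We take backgrounds modulo automorphisms of $P$ covering diffeomorphisms that act trivially on $H^2(X)$. Two standard results describe the quotient.
\begin{itemize}
\item Hyperk\"ahler metrics with $\int\omega_1^2=1$, modulo such diffeomorphisms, form a 57-manifold. The map $g\mapsto\operatorname{span}\{[\omega_i]\}$ is a local diffeomorphism to the Grassmannian of positive three-planes in $H^2(X,\R)$. An isometry acting trivially on $H^2(X)$ is the identity, and there is a universal family \cite[Ch.~12]{Besse}, \cite{Huybrechts}.
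\item For a smooth family of metrics, the irreducible ASD connections with $d_A^+$ surjective form, modulo gauge, a manifold that submerses onto the parameter space. The vertical tangent space is $\cH_A=\ker(d_A^*\oplus d_A^+)$, and for trivial centre there is a universal bundle \cite[Chs.~4, 5]{DK}.
\end{itemize}
Surjectivity holds here by Lemma~\ref{lem:hodge}. So the pairs $(g,A)$ with $\int\omega_1^2=1$ form a manifold $\cB$ of dimension $57+4k$, where $4k=\dim\cH_A$.

Equation \eqref{eq:bianchi} reads $\Delta u=\la F,F\ra$. By the anomaly condition it has a unique solution $u_0$ of mean zero, and $u=u_0+t$ for a constant $t$. The moduli space of backgrounds is therefore
\[
\cN=\{(g,A,t)\in\cB\times\R\mid t+\min u_0>0\}.
\]
Note that $t>0$ and that $H$ does not depend on $t$. Note also that $V$ has no nonzero parallel sections, because $A$ is irreducible and $g$ has holonomy $SU(2)$. Hence $\Delta_D=D^*D$ is invertible. Lemma~\ref{lem:hodge} applies to each summand of $V$, so its decomposition is also orthogonal for $\la\,,\ra$.

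\subsection{Quaternion-K\"ahler manifolds}\label{ssec:QK}
We allow indefinite metrics. A metric $q$ in dimension $4n\ge8$ is \emph{quaternion-K\"ahler} if its Levi-Civita connection preserves a bundle spanned locally by two-forms $\Phi_i=q(\bI_i\cdot,\cdot)$, where the $\bI_i$ satisfy the quaternion relations. Two facts will be needed.

The first is Hitchin's lemma \cite[Lemma~6.8]{Hitchin}. For any metric and any two-forms $\Phi_i$ of this algebraic type, if all three $d\Phi_i$ vanish at a point, then so do all three $\nabla\Phi_i$. The usual proof is pointwise and independent of signature: the Nijenhuis tensor of $\bI_1$ is a linear function of $d\Phi_2$ and $d\Phi_3$, and $\nabla\Phi_1$ is a linear function of that tensor and $d\Phi_1$.

The second is that a quaternion-K\"ahler metric is Einstein, and that the Einstein constant can be read off from the connection forms \cite[Ch.~14]{Besse}, \cite{AC}. If $\Ric=(n+2)\nu q$ and $\nabla\Phi_1=\eta_2\otimes\Phi_3-\eta_3\otimes\Phi_2$, then
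\begin{equation}\label{eq:nu}
d\eta_1-\eta_2\wedge\eta_3=\nu\,\Phi_1 .
\end{equation}

\section{The moduli space}\label{sec:moduli}

\subsection{$B$-fields on families}
Following the universal geometry of \cite{CdMS}, we describe a varying $B$-field by its field strength on the total space of a family. A \emph{family} is a smooth bundle $\cX\to S$ with fibre $X$, whose structure group acts trivially on $H^2(X)$, together with a $G$-bundle and smoothly varying backgrounds on the fibres.

\begin{dfn}
A \emph{$B$-field} on a family is a pair $(\bD,\bH)$. Here $\bD$ extends the fibrewise connections $A$ and $\nabla$ to a $G\times SO(3)$-connection over $\cX$, with curvature $\bF$. The three-form $\bH$ on $\cX$ restricts to $H$ on each fibre, and $d\bH-\la\bF\wedge\bF\ra$ is required to be pulled back from $S$.
\end{dfn}

Suppose that the family is framed. Let $v\in TS$, and let $\tilde v$ be a lift of $v$ along the corresponding fibre. Differentiating $\omega$ and $u$ along $\tilde v$, and setting $a=\iota_{\tilde v}\bF|_X$ and $\beta=\iota_{\tilde v}\bH|_X$, we obtain a quadruple $w=(\dot\omega,\dot u,a,\beta)$. Here $a$ is the variation of $D$, and $\beta$ is the covariant variation of the $B$-field. A \emph{gauge variation} is a quadruple
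\begin{equation}\label{eq:gauge}
\dot\omega_i=dJ_i\xi,\qquad \dot u=(\xi,du),\qquad a=\iota_\xi F+Ds,\qquad
\beta=\iota_\xi H-2\la s,F\ra+d\rho ,
\end{equation}
where $(\xi,s,\rho)$ is a section of the Courant algebroid $TX\oplus V\oplus T^*X$. Changing the lift adds a gauge variation with $s=\rho=0$. A \emph{representative} of $v$ is the sum of $w$ and any gauge variation. Two $B$-fields are \emph{equivalent} if, for every $\tilde v$, their pairs $(a,\beta)$ differ by a gauge variation with $\xi=0$.

\begin{lem}\label{lem:linear}
Every representative satisfies
\begin{equation}\label{eq:linear}
d\dot\omega_i=0,\qquad \dot\omega_i\wedge F+\omega_i\wedge Da=0,\qquad \dot H=d\beta+2\la a\wedge F\ra .
\end{equation}
On a trivialized family $X\times\R^2$, the contractions of $\bF$ and $\bH$ with the coordinate fields $\partial,\partial'$ satisfy
\begin{equation}\label{eq:second}
\partial\beta'-\partial'\beta=-2\la a\wedge a'\ra+2\la\bF(\partial,\partial'),F\ra\pmod{d\Omega^1(X)}.
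\end{equation}
\end{lem}
\begin{proof}
The first two equations linearize $d\omega_i=0$ and $\omega_i\wedge F=0$. The third equation and \eqref{eq:second} are the components of $d\bH=\la\bF\wedge\bF\ra$ with one and with two legs along the base. The terms in $s$ and $\rho$ in \eqref{eq:gauge} preserve \eqref{eq:linear}, since $DF=0$ and $\omega_i\wedge F=0$.
\end{proof}

\subsection{The torus bundle}
The next statement makes precise the torus bundle of \cite{Witten,ALPV}.

\begin{prop}\label{prop:torus}
There is a torus $T=H^2(X,\R)/\Lambda$, a principal $T$-bundle $\cQ\to\cN$ pulled back from $\cB$, and a $T$-invariant $B$-field on the universal family over $\cQ$, with the following properties.
\begin{enumerate}
\item The vector generated by $e\in H^2(X,\R)$ has a lift with $a=0$ and $[\beta]=e$.
\item Any family with a $B$-field is locally equivalent to a pullback from $\cQ$, along a map that is unique up to translation by $T$.
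\end{enumerate}
\end{prop}
\begin{proof}
Choose any $\bD$ on the universal family $\cX\to\cB$. In the real Serre spectral sequence $d_2=0$, because $X$ has no odd cohomology. Given $0\ne e\in H^2(X)$, choose $e'$ orthogonal to $e$ and not proportional to it. Then $0=d_3(ee')=d_3e\otimes e'+d_3e'\otimes e$, so $d_3e=0$. Hence there are closed two-forms $e_1,\dots,e_{22}$ on $\cX$ restricting to a basis of $H^2(X,\Z)$. By the Leray--Hirsch theorem and the anomaly condition,
\[
\la\bF\wedge\bF\ra=r+\sum_l r^l\wedge e_l+dC,
\]
where $r$ and the $r^l$ are closed forms on $\cB$. On each fibre $C-H$ is closed, hence exact, and Hodge theory gives a smoothly varying primitive. After changing $C$ by an exact form, we may assume that it restricts to $H$.

By the rationality of $\kappa$, the class of $\la\bF\wedge\bF\ra$ is $c$ times an integral class, for some $c>0$. That integral class vanishes on the fibres, so it defines an element of $H^2(\cB,H^2(X,\Z))$ in the integral spectral sequence. Therefore $(r^l)$ is the curvature of a connection $(\zeta^l)$ on a principal $T$-bundle, with $\Lambda=cH^2(X,\Z)$. We pull this bundle back to $\cN$ and put $\bH=C+\sum\zeta^l\wedge e_l$. This is an invariant $B$-field satisfying (1).

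For (2), let $\chi\colon S\to\cN$ classify the given family. Over $\chi^*\cQ$ we have two $B$-fields, one from $\cQ$ and one from $S$. Their connections differ by a one-form $\bs$ that vanishes on the fibres $X$. The transgression
\[
(\bD,\bH)\mapsto\bigl(\bD+\bs,\ \bH+2\la\bs\wedge\bF\ra+\la\bs\wedge\bD\bs\ra+\tfrac13\la\bs\wedge[\bs\wedge\bs]\ra\bigr)
\]
changes $(a,\beta)$ by the gauge variation with $s=-\bs(\tilde v)$, so we may assume that the connections agree. By Lemma~\ref{lem:linear}, the difference of the two forms $\beta$ is then closed on $X$, and its class is a closed $H^2(X,\R)$-valued one-form on $\chi^*\cQ$. By (1), this form is a flat connection. The required maps are exactly its local horizontal sections.
\end{proof}

We call $\cQ$ the \emph{heterotic moduli space}. Its dimension is $4n$, with $n=20+k$. By (2), different choices in the construction give spaces that are locally identified, uniquely up to translation. Everything below is $T$-invariant and depends only on representatives, so it is independent of these choices. Let $\cC\to\cQ$ be the principal $\R_{>0}\times SO(3)$-bundle of frames, equipped with the pulled-back $B$-field.

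\subsection{Tangent vectors}
It is useful to split any quadruple $w=(\dot\omega,\dot u,a,\beta)$ into groups of four. Define $x_m$ and $\gamma_i$ by \eqref{eq:omegadot}, and define functions $f_m$ and an ASD form $\gamma_0$ by
\begin{equation}\label{eq:components}
f_0=\dot u+x_0u,\qquad \beta=\sum_if_i\omega_i-u\gamma_0 .
\end{equation}
We then write $w=(x,f,\gamma,a)$. We also put
\[
p_m=2\int_Xf_m\,\mu,\qquad\qquad s_\gamma=-\Delta_D^{-1}(\gamma,F)\in\Omega^0(V)\quad\text{for }\gamma\in\cH^- .
\]

\begin{lem}\label{lem:normal}
Every $v\in T\cC$ has a representative with $x$ constant and $D^*a=0$, unique up to adding an exact form to $\beta$. For this representative, $\gamma_1,\gamma_2,\gamma_3$ are harmonic and
\begin{equation}\label{eq:coulomb}
a=h+\sum_iJ_iDs_{\gamma_i},\qquad h\in\cH_A .
\end{equation}
If $b$ is the harmonic part of $\beta$, then
\[
v\mapsto(x,p,\gamma_1,\gamma_2,\gamma_3,b^-,h)\in\R^4\oplus\R^4\oplus(\cH^-)^4\oplus\cH_A
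\]
is an isomorphism. Moreover, the $\Lambda^-$-component of $s_\gamma$ is $\gamma/2$ for every $\gamma\in\cH^-$.
\end{lem}
\begin{proof}
By \eqref{eq:kahler}, the gauge variation \eqref{eq:gauge} has
\begin{equation}\label{eq:xgauge}
2x_0=-d^*\xi,\qquad 2x_i=d^*J_i\xi .
\end{equation}
Lemma~\ref{lem:hodge} thus gives a unique $\xi$ making $x$ constant. The $\gamma_i$ are then closed, hence harmonic. There is next a unique $s$ giving $D^*a=0$.

Write $a=h+\sum J_iDs_i$ with $h\in\cH_D$. The second equation of \eqref{eq:linear} reads $D^*J_ia=(\gamma_i,F)$, that is, $s_i=s_{\gamma_i}$. Compare the $\Lambda^-$-component with Lemma~\ref{lem:LC}. Since the decomposition in Lemma~\ref{lem:hodge} is unique, $h$ has no $\Lambda^-$-component, and that of $s_{\gamma_i}$ is $\gamma_i/2$.

Suppose that all the listed data vanish. Then $\dot\omega=0$ and $a=0$, so $\dot u$ is constant by \eqref{eq:bianchi}, and $p_0=0$ forces $\dot u=0$. Thus $v$ is tangent to the $T$-orbit. Since $p_i=\int\omega_i\wedge\beta$, we also have $b=0$, and so $v=0$. Both spaces have dimension $84+4k$, so the map is an isomorphism. In particular, every $\gamma\in\cH^-$ occurs as some $\gamma_1$, which proves the last claim.
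\end{proof}

Vectors tangent to the fibres of $\cC\to\cQ$ are those for which only $x$ is nonzero. So $b$ and $h$ are defined on $T\cQ$, as are the $\gamma_i$ up to rotation if we use frames with $\int\omega_1^2=1$. The form $b$ is a connection on $\cQ\to\cN$, and it does not depend on $t$.

\section{The Liouville forms}\label{sec:forms}

\subsection{Definition and gauge invariance}
On $\cC$ we define a positive function $K$ and three one-forms $\theta_i$ by
\begin{equation}\label{eq:theta}
K=2\int_Xu\,\mu,\qquad\qquad \theta_1(v)=\int_X\omega_1\wedge\beta+u\,\omega_2\wedge\dot\omega_3 .
\end{equation}

\begin{lem}\label{lem:theta}
The value $\theta_i(v)$ is independent of the representative of $v$.
\end{lem}
\begin{proof}
We evaluate $\theta_1$ on \eqref{eq:gauge}. The terms in $s$ and $\rho$ vanish because $\omega_1\wedge F=0$ and $d\omega_1=0$. The remaining ones are
\begin{equation}\label{eq:cancel}
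\omega_1\wedge\iota_\xi H=-J_1\xi\wedge *du=-(J_1\xi,du)\mu,\qquad
u\,\omega_2\wedge dJ_3\xi=u\,(d^*J_1\xi)\mu .
\end{equation}
Their sum is $d^*(uJ_1\xi)\mu$, which integrates to zero.
\end{proof}

In terms of \eqref{eq:components},
\begin{equation}\label{eq:Ktheta}
(dK,\theta_1,\theta_2,\theta_3)=2\int_X(ux+f)\,\mu .
\end{equation}
Since $\omega_2\wedge\dot\omega_3=-\omega_3\wedge\dot\omega_2$, the $\theta_i$ rotate under $SO(3)$ in the same way as the $\omega_i$. Both $K$ and the $\theta_i$ have weight one under rescaling of the frame.

\begin{rmk}
With $\Omega=\omega_2+i\omega_3$ and $\hat\omega=u\omega_1$, we have
\[
\theta_2+i\theta_3=\int_X\Omega\wedge(\beta-i\,\delta\hat\omega).
\]
This is the counterpart of \eqref{eq:KSSV}. The orientation $\lambda$ is $\Omega$, and the field $f$ there is the $(0,2)$-part of $B-i\hat\omega$. The quadratic term corresponds to the Chern--Simons correction in $\beta$ and to the change of complex structure. The function $K$ is a multiple of the dilaton functional of \cite{GRT}.
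\end{rmk}

\subsection{The symplectic forms}
On the space of all quadruples $w=(x,f,\gamma,a)$, subject to no differential equations, define
\begin{align}
\bJ_iw&=(\mathsf j_ix,\ \mathsf j_if,\ \mathsf j_i\gamma,\ J_ia),\notag\\
\cG(w,w)&=\int_X\Bigl(2u|x|^2+4\,x\cdot f-u\sum_m|\gamma_m|^2-2\la a,a\ra\Bigr)\mu .\label{eq:G}
\end{align}
The $\bJ_i$ satisfy the quaternion relations and preserve the symmetric form $\cG$.

\begin{prop}\label{prop:dtheta}
If $w,w'$ are any representatives of $v,v'\in T\cC$, then $d\theta_i(v,v')=\cG(\bJ_iw,w')$.
\end{prop}
\begin{proof}
By cyclic symmetry we take $i=1$. We first show that
\begin{equation}\label{eq:dtheta}
\begin{split}
d\theta_1(v,v')=\int_X\ &\dot\omega_1\wedge\beta'-\dot\omega_1'\wedge\beta
+u(\dot\omega_2\wedge\dot\omega_3'-\dot\omega_2'\wedge\dot\omega_3)\\
&+\omega_2\wedge(\dot u\,\dot\omega_3'-\dot u'\dot\omega_3)-2\,\omega_1\wedge\la a\wedge a'\ra .
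\end{split}
\end{equation}
Suppose that $w,w'$ come from lifts $\tilde v,\tilde v'$. Choose a map from a neighbourhood of $0\in\R^2$ to $\cC$ with derivatives $v,v'$ at the origin. Trivialize the pulled-back family so that $\partial,\partial'$ equal $\tilde v,\tilde v'$ on the central fibre; any trivialization can be adjusted in this way by flows of vector fields on $X$. Now differentiate \eqref{eq:theta} and use \eqref{eq:second}. The exact term and the term containing $\bF(\partial,\partial')$ drop out against $\omega_1$, which gives \eqref{eq:dtheta}.

If we add to $w$ a gauge variation with $\xi=0$, the right side of \eqref{eq:dtheta} changes by
\[
\int_X2\la s,\ \dot\omega_1'\wedge F+\omega_1\wedge Da'\ra-\dot\omega_1'\wedge d\rho ,
\]
which vanishes by \eqref{eq:linear}. The same applies to $w'$. So \eqref{eq:dtheta} holds for all representatives.

It remains to substitute \eqref{eq:omegadot} and \eqref{eq:components}. Abbreviate $[y,z]=(y,z')-(y',z)$, and recall that $\gamma\wedge\gamma'=-(\gamma,\gamma')\mu$ for ASD forms. The four groups of terms in \eqref{eq:dtheta} are $\mu$ times
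\begin{gather*}
2[x_0,f_1]+2[x_2,f_3]+2[f_2,x_3]-u[\gamma_0,\gamma_1],\qquad
4u[x_0,x_1]+2u[x_2,x_3]-u[\gamma_2,\gamma_3],\\
2[f_0,x_1]-2u[x_0,x_1],\qquad -2\la J_1a,a'\ra .
\end{gather*}
Since $\mathsf j_1x\cdot x'=[x_0,x_1]+[x_2,x_3]$, their sum is the integrand of $\cG(\bJ_1w,w')$.
\end{proof}

The $\bJ_i$ do not take arbitrary representatives to representatives. To obtain a quaternionic structure on $T\cC$, we need a gauge that treats $\gamma_0$ in the same way as the $\gamma_i$. Its existence turns out to be a finite-dimensional question.

\section{The quaternion-K\"ahler metric}\label{sec:metric}

\subsection{The form $U$}
\begin{dfn}
For $\gamma,\gamma'\in\cH^-$, let
\[
U(\gamma,\gamma')=\int_X\bigl(u\,(\gamma,\gamma')+2\la Ds_\gamma,Ds_{\gamma'}\ra\bigr)\mu .
\]
Using the $L^2$ product, we also regard $U$ and its inverse as operators on $\cH^-$. We write $\cQ^\times\subset\cQ$ and $\cC^\times\subset\cC$ for the open sets where $U$ is nondegenerate.
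\end{dfn}
Rescaling the frame by $c$ divides $U$ by $c$, so the signature of $U$ depends only on the background.

\begin{prop}\label{prop:U}
The form $U$ is given by \eqref{eq:Uexplicit}. For fixed $(g,A)\in\cB$ it is degenerate for at most $19$ values of $t$, so $\cQ^\times$ is dense in $\cQ$. It is positive definite if all eigenvalues of the Weyl operator of $\hat g$ are everywhere less than $2/\alpha'$, and in particular for large $t$.
\end{prop}
\begin{proof}
The $\ad P$-component of $s_\gamma$ contributes the last term of \eqref{eq:Uexplicit}, which has nonnegative integral. By Lemma~\ref{lem:normal}, the $\Lambda^-$-component contributes $-\frac{\alpha'}4\int|\nabla\gamma|^2\mu$. The Weitzenb\"ock formula $\nabla^*\nabla\gamma=2W\gamma$ turns this into the middle term. Since $u=u_0+t$, the determinant of $U$ is a monic polynomial of degree $19$ in $t$. Finally, the Weyl operator of $\hat g$ is $W/u$, so the last hypothesis says that $u-\frac{\alpha'}2W$ is positive definite at every point.
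\end{proof}

\begin{lem}\label{lem:slice}
Let $v\in T\cC^\times$ have data $(x,p,\gamma_i,b^-,h)$ as in Lemma~\ref{lem:normal}. Then $v$ has a representative $w(v)$ with the same $x$, $p$ and $\gamma_i$, and with
\begin{equation}\label{eq:slice}
\gamma_0=-U^{-1}b^-\in\cH^-,\qquad a=h+\sum_{m}J_mDs_{\gamma_m}.
\end{equation}
\end{lem}
\begin{proof}
Define $\gamma_0$ by \eqref{eq:slice}. Add the gauge variation with $s=s_{\gamma_0}$ to the representative of Lemma~\ref{lem:normal}. Then $a$ has the required form, and $\beta$ becomes $\tilde\beta=\beta-2\la s_{\gamma_0},F\ra$. For every $\gamma\in\cH^-$,
\[
\int_X(\tilde\beta,\gamma)\mu=-U(\gamma_0,\gamma)+2\int_X\la s_{\gamma_0},\Delta_Ds_\gamma\ra\mu=-\int_Xu\,(\gamma_0,\gamma)\mu .
\]
Thus $\tilde\beta^-+u\gamma_0$ is orthogonal to $\cH^-$, so it equals $-(d\rho)^-$ for some $\rho$. Adding $d\rho$ to $\tilde\beta$ makes its ASD part $-u\gamma_0$, as required by \eqref{eq:components}. Neither step changes $x$, $p$ or the $\gamma_i$.
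\end{proof}

\subsection{The cone and its base}
In \eqref{eq:metric} we use a frame with $\int\omega_1^2=1$. The norm of $b^+$ is the $L^2$ norm, and $\|h\|^2=\int\la h,h\ra\mu=\frac{\alpha'}4\int\kappa(h,h)\mu$.

\begin{thm}\label{thm:main}
The forms $d\theta_i$ are the K\"ahler forms of a pseudo-hyperk\"ahler metric on $\cC^\times$, namely
\begin{equation}\label{eq:cone}
g_\cC=\frac1K\Bigl(dK^2+\sum_i\theta_i^2\Bigr)-K\,g_\cQ ,
\end{equation}
where $g_\cQ$ is given by \eqref{eq:metric}. The metric $g_\cQ$ on $\cQ^\times$ is quaternion-K\"ahler, of dimension $4n=4(20+k)$, and satisfies $\Ric=-(n+2)g_\cQ$. It is positive definite exactly where $U$ is, and in particular under the curvature bound of Proposition~\ref{prop:U}.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:normal} and~\ref{lem:slice}, we may use $(x,p,\gamma,h)$, with $\gamma=(\gamma_0,\dots,\gamma_3)$, as linear coordinates on each tangent space of $\cC^\times$. Define
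\[
\bI_i(x,p,\gamma,h)=(\mathsf j_ix,\ \mathsf j_ip,\ \mathsf j_i\gamma,\ J_ih).
\]
For any four one-forms $\xi_m$, the quaternion relations give
\begin{equation}\label{eq:left}
J_i\sum_mJ_m\xi_m=\sum_mJ_m(\mathsf j_i\xi)_m .
\end{equation}
Hence $\bJ_iw(v)$ and $w(\bI_iv)$ have the same $x$, $p$, $\gamma$ and $a$. On quadruples with constant $x$, the form $\cG$ depends on $f$ only through $p$. So Proposition~\ref{prop:dtheta} gives
\[
d\theta_i(v,v')=g_\cC(\bI_iv,v'),\qquad\text{where}\quad g_\cC(v,v')\coloneqq\cG(w(v),w(v')).
\]
The five terms of $a$ in \eqref{eq:slice} are orthogonal by Lemma~\ref{lem:hodge}. Therefore
\begin{gather*}
g_\cC=K|x|^2+2\,x\cdot p-\sum_mU(\gamma_m,\gamma_m)-2\|h\|^2=\frac{|Kx+p|^2}K-Kq,\\
q\coloneqq\frac{|p|^2}{K^2}+\frac1K\Bigl(\sum_mU(\gamma_m,\gamma_m)+2\|h\|^2\Bigr).
\end{gather*}
This form is nondegenerate and $\bI_i$-invariant. The tensors $g_\cC$ and $\bI_i$ are determined algebraically by the $d\theta_i$, so they are smooth. By Hitchin's lemma they form a pseudo-hyperk\"ahler structure.

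By \eqref{eq:Ktheta}, $Kx+p=(dK,\theta_1,\theta_2,\theta_3)$. It follows that $q$ is smooth and invariant under rescaling of the frame. Its kernel is the vertical space of $\cC^\times\to\cQ^\times$. If $\int\omega_1^2=c^2$, then $K=ct$ and $x_0=dc/c$, so that $p_0=dK-Kx_0=c\,dt$. At $c=1$ the $\omega_i$ are $L^2$-orthonormal, so $\sum p_i^2=\|b^+\|^2$. Also $U(\gamma_0,\gamma_0)=U^{-1}(b^-,b^-)$. Thus $q$ is the pullback of \eqref{eq:metric}, which proves \eqref{eq:cone} and the statement on positivity.

Put $\eta_i=\theta_i/K$ and $\Phi_i=q(\bI_i\cdot,\cdot)$. We have shown that
\[
d\theta_1=\frac1K(dK\wedge\theta_1+\theta_2\wedge\theta_3)-K\Phi_1 ,
\]
or equivalently
\begin{equation}\label{eq:structure}
d\eta_1-\eta_2\wedge\eta_3=-\Phi_1 .
\end{equation}
Differentiating gives $d\Phi_1=\eta_2\wedge\Phi_3-\eta_3\wedge\Phi_2$.

Now restrict to the $SO(3)$-bundle $\{c=1\}$ over $\cQ^\times$. The $\eta_i$ are equivariant and equal $x_i$ on vertical vectors, so they form a connection. The $\Phi_i$ are horizontal and equivariant, so they span a bundle of two-forms on $\cQ^\times$ of the algebraic type described in \S\ref{ssec:QK}. Near any point, choose a local frame along which the $\eta_i$ vanish at that point. Then $d\Phi_i=0$ there, and Hitchin's lemma gives $\nabla\Phi_i=0$ there. So the bundle is parallel, and $g_\cQ$ is quaternion-K\"ahler.

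This argument also identifies $\eta$ with the connection induced by $\nabla$. Since the $\Phi_i$ rotate as in \eqref{eq:omegadot}, we have $\nabla\Phi_1=\eta_2\otimes\Phi_3-\eta_3\otimes\Phi_2$ in any local frame. Comparing \eqref{eq:structure} with \eqref{eq:nu} gives $\nu=-1$.
\end{proof}

\begin{cor}
Fix $(g,A)\in\cB$. As $t_0\to\infty$, the metrics $t_0\,g_\cQ$, based at points over $(g,A,t_0)$, converge smoothly in local charts to the product of flat $\R^{80}$ with the instanton moduli space of $g$, carrying the $L^2$ metric $2\|h\|^2$. If the latter is not flat at $A$, then $g_\cQ$ is not locally homogeneous.
\end{cor}
\begin{proof}
Choose coordinates $(y,z)$ on $\cB$, with $y$ pulled back from the space of metrics and vanishing at $g$. Choose a local fibre coordinate $B$ on the torus bundle over $\cB$, so that $b-dB$ is a one-form on $\cB$. Substitute $y=y'/\sqrt{t_0}$, $B=\sqrt{t_0}\,B'$ and $t=t_0+\sqrt{t_0}\,\tau$ in \eqref{eq:metric}. The operator $U-t$ does not depend on $t$. So the limit is a constant metric in $(\tau,B',y')$ plus the $L^2$ metric in $z$. If the limit is not flat, the curvature of $g_\cQ$ is unbounded along the ray $t_0\to\infty$.
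\end{proof}

\subsection{Examples}
\begin{eg}[Standard embedding]
Let $G=SO(3)$, let $\ad P\cong\Lambda^-$, and let $\kappa=-\tr$. This is the case of an $SU(2)$-bundle with $c_2=24$. The connection $A=\nabla$ shows that $\cB$ is nonempty, and the index theorem gives $4k=8\cdot24-12$. So $\cQ$ has quaternionic dimension $65$.

On the locus $A=\nabla$, the contributions of the two summands of $V$ cancel. Hence $u=t$, $U=t$ and $h=0$. The family over this locus carries the $B$-field $\bH=0$, so by Proposition~\ref{prop:torus} we have locally $b=dB$ with $B\in H^2(X,\R)$. The metric restricts to
\[
\frac{dt^2+\|dB\|^2}{t^2}+\sum_i\|\gamma_i\|^2 .
\]
Up to normalization, this is the familiar expression for the symmetric metric on $SO(4,20)/SO(4)\times SO(20)$; see \cite[(3.6)]{LV}.
\end{eg}

\begin{eg}[Eguchi--Hanson space]
This example is noncompact and lies outside our hypotheses. We include it only as a test of the coefficients in \eqref{eq:Uexplicit}. Take no gauge field, and use the usual radial coordinate $r\ge r_0$. The volume element is proportional to $r^3dr$, the exceptional sphere has area $\ell=\pi r_0^2$, and $|W|^2=96r_0^8/r^{12}$. The $L^2$ harmonic form satisfies $|\gamma|^2\propto r^{-8}$ and $W\gamma=8r_0^4r^{-6}\gamma$. The smooth radial solution of $\Delta u=-\frac{\alpha'}2|W|^2$ is $u=u_\infty-\alpha'(3r^{-2}+r_0^4r^{-6})$. Hence
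\[
\frac{U(\gamma,\gamma)}{\|\gamma\|^2}=u_\infty-\frac{\alpha'}{r_0^2}\Bigl(2+\frac25+\frac85\Bigr)=u_\infty-4\cdot\frac{4\pi^2\alpha'}{4\pi\ell}.
\]
The $B$-field has period $4\pi^2\alpha'$, so this is the Gibbons--Hawking potential of a circle bundle of degree $-4$. Witten \cite[\S2.2]{Witten} found the same degree by a topological argument.
\end{eg}

\section{Kaluza--Klein reduction}\label{sec:KK}

\subsection{Review of the kinetic form}
The bosonic Lagrangian of heterotic supergravity is
\[
e^{-2\varphi}\Bigl(\operatorname{scal}+4|d\varphi|^2-\tfrac12|H|^2-\la F,F\ra\Bigr),
\]
computed with the physical metric. As in \cite{BdR}, the curvature-squared term is included by treating the tangent connection as a gauge field of the opposite sign. Let the background depend slowly on a point of six-dimensional spacetime, and put $\varpi=e^{-2\varphi}\operatorname{vol}_{\hat g}=u\mu$. The scalar kinetic terms of the reduced action are given by the quadratic form
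\begin{equation}\label{eq:kinetic}
\cK(w,w)=\frac1{\int_X\varpi}\int_X\Bigl(\tfrac14|\dot{\hat g}|_{\hat g}^2+\tfrac12|\beta|_{\hat g}^2+\la a,a\ra_{\hat g}-(\dot\varpi/\varpi)^2\Bigr)\varpi ;
\end{equation}
compare \cite{MS,CdM,MY}. The field components with one leg along spacetime enter by adding a gauge variation to $w$. Their field equations require $w$ to be $\cK$-orthogonal to all gauge variations. The integral $\int_X\varpi$ determines the six-dimensional dilaton, which is not a hypermultiplet scalar and is held fixed. This leads to the usual prescription.

\begin{dfn}
A \emph{Kaluza--Klein representative} of $v\in T\cQ$ is a representative $w$ of some lift of $v$ to $\cC$, such that $\int_X\dot\varpi=0$ and $w$ is $\cK$-orthogonal to all gauge variations. The \emph{Kaluza--Klein metric} assigns to $v$ the number $\cK(w,w)$.
\end{dfn}

Since $\cK$ is indefinite, the existence of such representatives requires proof.

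\subsection{Equality of the two metrics}
\begin{thm}\label{thm:KK}
Every $v\in T\cQ^\times$ has a Kaluza--Klein representative, which can be chosen with $\dot\varpi=0$. Every Kaluza--Klein representative $w$ of $v$ satisfies $\cK(w,w)=g_\cQ(v,v)$. In particular, the Kaluza--Klein metric on $\cQ^\times$ is quaternion-K\"ahler.
\end{thm}
\begin{proof}
For any quadruple put $y=x+f/u$. By \eqref{eq:gdot} and \eqref{eq:components}, $\dot\varpi=y_0\varpi$ and $\dot{\hat g}=f_0g+u\sigma$. So
\[
\tfrac14|\dot{\hat g}|^2_{\hat g}+\tfrac12|\beta|^2_{\hat g}=\frac{|f|^2}{u^2}+\frac12\sum_m|\gamma_m|^2,\qquad
\la a,a\ra_{\hat g}=\frac{\la a,a\ra}u .
\]
Comparing with \eqref{eq:G}, and using $\int\varpi=K/2$, we obtain
\begin{equation}\label{eq:KG}
K\,\cK(w,w)=-\cG(w,w)+2\int_X(y_1^2+y_2^2+y_3^2)\,\varpi .
\end{equation}
Lift $v$ to the unique vector on $\cC^\times$ annihilated by $dK$ and the $\theta_i$, and denote the lift again by $v$. We will find a representative that is $\cG$-orthogonal to all gauge variations and has $y=0$.

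\emph{Step 1: $w(v)$ is $\cG$-orthogonal to gauge variations.}
For $w(v)$ the function $x_0$ is constant and $\gamma_0$ is closed. By \eqref{eq:gdot}, the Hodge star on one-forms varies by $*\circ(x_0-\sigma)$. Hence
\[
*\dot H=-df_0+\sum_iJ_i(\gamma_i\cdot du),\qquad *d\beta=\sum_iJ_idf_i-\gamma_0\cdot du ,
\]
and the last equation of \eqref{eq:linear} becomes
\begin{equation}\label{eq:dirac}
\sum_mJ_mdf_m=\sum_mJ_m(\gamma_m\cdot du)-2*\la a\wedge F\ra .
\end{equation}
The same equation holds for $w(\bI_1v)$. The four terms on the left are $L^2$-orthogonal, so \eqref{eq:dirac} and $p$ determine $f$ from $\gamma$ and $a$.

Since $F$ is ASD, the map $a\mapsto *\la a\wedge F\ra$ commutes with $J_1$. Applying $J_1$ to \eqref{eq:dirac} and using \eqref{eq:left}, we see that $\bJ_1w(v)$ also satisfies \eqref{eq:dirac}. It has the same $x$, $p$, $\gamma$ and $a$ as $w(\bI_1v)$, so the two are equal. A gauge variation $z$ represents the zero vector. Proposition~\ref{prop:dtheta} therefore gives
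\[
\cG(w(v),z)=-\cG(\bJ_1w(\bI_1v),z)=-d\theta_1(\bI_1v,0)=0 .
\]

\emph{Step 2: null gauge variations.}
Let $z_\xi$ be the gauge variation with parameters $(\xi,0,u\xi)$. Write $\xi_0=-\xi$ and $\xi_i=J_i\xi$. We claim that $z_\xi$ has
\begin{equation}\label{eq:null}
x_m=\tfrac12d^*\xi_m,\qquad uy_m=d^*(u\xi_m),\qquad \gamma_m=(d\xi_m)^-,\qquad a=\iota_\xi F .
\end{equation}
The formulas for $x$, $\gamma_i$ and $a$ are \eqref{eq:xgauge} and \eqref{eq:gauge}. That for $\gamma_0$ follows from $\beta=*(du\wedge\xi)+du\wedge\xi+u\,d\xi$. That for $y_0$ says $\dot\varpi=L_\xi\varpi$. Finally, $2uy_1\mu$ is the integrand of $\theta_1$. It receives $d^*(uJ_1\xi)\mu$ from \eqref{eq:cancel}, and the same amount from $\omega_1\wedge d(u\xi)$.

Replacing $\xi$ by $J_1\xi$ acts on $(\xi_m)$ by $\mathsf j_1$, and on $\iota_\xi F$ by $J_1$. So \eqref{eq:null} gives $\bJ_1z_\xi=z_{J_1\xi}$. As in Step 1, it follows that $\cG(z_\xi,w')=0$ for every representative $w'$ of every tangent vector.

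\emph{Step 3: conclusion.}
By \eqref{eq:Ktheta} and the choice of lift, the four functions $uy_m$ of $w(v)$ have mean zero. By \eqref{eq:null} and Lemma~\ref{lem:hodge}, applied to $u\xi$, there is a $\xi$ such that $w=w(v)+z_\xi$ has $y=0$. In particular $\dot\varpi=0$. Polarizing \eqref{eq:KG} gives $K\,\cK(w,\cdot)=-\cG(w,\cdot)$. By Steps 1 and 2, $w$ is a Kaluza--Klein representative, and by \eqref{eq:cone},
\[
\cK(w,w)=-\frac1K\,\cG(w(v),w(v))=-\frac1K\,g_\cC(v,v)=g_\cQ(v,v).
\]

Finally, $\cK$ depends on a quadruple only through $(\dot{\hat g},\dot\varpi,a,\beta)$. A change of lift affects these data only by adding a constant multiple of $\varpi$ to $\dot\varpi$, and the condition $\int\dot\varpi=0$ fixes that constant. So the data of two Kaluza--Klein representatives differ by those of a gauge variation. Both are orthogonal to it, and hence they have the same norm.
\end{proof}

\end{document}
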